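\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\heis}{\mathbb{H}}
\newcommand{\hor}{\nabla_{\mathbb{H}}}
\newcommand{\ge}{\geq}
\newcommand{\grad}{\nabla_{\varepsilon}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{Note}[theorem]{Note}

\begin{document}

\title[A short proof of regularity in the Heisenberg group]
{A short proof of the $C^{1,\alpha}$ regularity of $p$-harmonic functions in the Heisenberg Group}
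\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $p$-harmonic functions in the Heisenberg group $\heis^1$ have H\"older continuous horizontal derivatives for every $p>2$. A maximum principle argument bounds the vertical derivative, and this bound reduces the problem to the Euclidean plane.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We give an elementary proof of the interior H\"older estimate for the horizontal gradient of $p$-harmonic functions in the first Heisenberg group. It covers all $p>2$, and in particular the range $p>4$ of Ricciotti's theorem \cite[Theorem 1.1]{Ric}.

Points of $\heis=\heis^1$ are written $x=(y,z)$, with $y=(y_1,y_2)\in\R^2$ and $z\in\R$. Setting $y^\perp=(-y_2,y_1)$, the product and the left-invariant fields are
\begin{gather*}
(y,z)*(y',z')=\Big(y+y',\,z+z'+\frac12\,y^\perp\cdot y'\Big),\\
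X_1=\partial_{y_1}-\frac{y_2}{2}\partial_z,\qquad X_2=\partial_{y_2}+\frac{y_1}{2}\partial_z,\qquad T=[X_1,X_2]=\partial_z .
\end{gather*}
If $D$ is the Euclidean gradient in $y$, the horizontal gradient is thus
\begin{equation}\label{split}
\hor u=(X_1u,X_2u)=Du+\frac12\,Tu\;y^\perp .
\end{equation}
For $\Omega\subset\heis$ open, $HW^{1,p}(\Omega)$ consists of the $u\in L^p(\Omega)$ with $\hor u\in L^p(\Omega)$. Our subject is the equation
\begin{equation}\label{plap}
\sum_{i=1}^2X_i\big(|\hor u|^{p-2}X_iu\big)=0\quad\text{in }\Omega .
\end{equation}

\begin{theorem}\label{main}
Let $p>2$. There are $\beta\in(0,1)$ and $C_p$, depending only on $p$, with the following property. If $u\in HW^{1,p}(\Omega)$ is a weak solution of \eqref{plap} and $B_{R_0}\subset\subset\Omega$, then for $l=1,2$ and $0<R\leq R_0/2$
\begin{equation}\label{holder}
\osc_{B_R}(X_lu)\leq C_p\,\frac{\osc_{B_{R_0}}u}{R_0}\Big(\frac{R}{R_0}\Big)^\beta
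\leq 2C_p\norm{\hor u}_{L^\infty(B_{R_0})}\Big(\frac{R}{R_0}\Big)^\beta .
\end{equation}
Moreover
\begin{equation}\label{lipschitz}
R_0\norm{\hor u}_{L^\infty(B_{R_0/2})}+R_0^2\norm{Tu}_{L^\infty(B_{R_0/2})}\leq C_p\,\osc_{B_{R_0}}u .
\end{equation}
\end{theorem}

The balls $B_R$ are concentric balls for the Carnot-Carath\'eodory distance $d$. The second inequality in \eqref{holder} comes from integrating $\hor u$ along horizontal curves from the center, so only the first needs proof. The quantity $\osc_{B_{R_0}}u$ is always finite, by the Sobolev embedding if $p>4$ and by \cite{CDG} in general.

For $p=2$ solutions are smooth by H\"ormander's theorem \cite{Hor}, and Capogna \cite{Cap} treated quasilinear equations with quadratic growth. For $p\neq2$ the obstacle is the vertical derivative $Tu$, which appears when the equation is differentiated and is not controlled by the energy. Domokos \cite{Dom} proved that $Tu\in L^p_{\rm loc}$ for $1<p<4$. The gradient estimates of Manfredi and Mingione \cite{MM} and of Mingione, Zatorska-Goldstein and Zhong \cite{MZZ} build on this result.

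Zhong \cite{Zho} proved the Lipschitz estimate for $1<p<\infty$ and the H\"older estimate for $\hor u$ for $p\geq2$. Ricciotti \cite{Ric} gave a different proof of the main Caccioppoli inequality in $\heis^1$ for $p>4$. Mukherjee and Zhong \cite{MZ} reached all $p>1$, and other sub-Riemannian structures are treated in \cite{CCLO,CM}. The proofs in \cite{Zho,Ric,MZ} share one plan. A chain of Caccioppoli inequalities bounds the weighted integrals $\int|\hor u|^{p-2}|Tu|^q$ for large finite $q$, and Moser's iteration bounds $\hor u$. One then derives Caccioppoli inequalities for truncations of $X_lu$ and runs a De Giorgi type argument, with an alternative between a degenerate and a non degenerate regime.

The proof below needs none of these steps. It has two parts.
\begin{enumerate}
\item For $p>2$ the length of the gradient satisfies a differential inequality with a very strong positive term (Lemma \ref{bochner}). One application of the maximum principle then bounds both $\hor u$ and $Tu$, with no weight.
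\item Since $Tu$ is bounded, $u$ is independent of $z$ on $B_r$ up to an error $O(r^2)$. One test function shows that $u$ is within $O(r^{1+1/p})$ of a $p$-harmonic function of the two variables $y$ (Proposition \ref{comparison}). The H\"older estimate is inherited from the plane, where it is elementary.
\end{enumerate}
Apart from textbook facts on Sobolev spaces, the only result used without proof is the smoothness of solutions of non degenerate Euclidean problems.

\section{Preliminaries}

From now on $p>2$, and $C,c$ are positive constants that depend only on $p$. We write $\disc_r=\{|y|<r\}\subset\R^2$ and $Q_r=\disc_r\times(-r,r)$. The ball $B_\rho(0)$ contains $\disc_\rho\times\{0\}$ and is contained in $\disc_\rho\times(-\rho^2,\rho^2)$.

\subsection{The $p$-Laplace Equation}
Let $A(\xi)=|\xi|^{p-2}\xi$, and recall that
\begin{equation}\label{monotone}
\big(A(\xi)-A(\zeta)\big)\cdot(\xi-\zeta)\geq c\,|\xi-\zeta|^p .
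\end{equation}
A weak solution of \eqref{plap} is a function $u\in HW^{1,p}(\Omega)$ such that $\int_\Omega A(\hor u)\cdot\hor\varphi\dx=0$ for all $\varphi$ in $HW^{1,p}_0(\Omega)$, the closure of $C_0^\infty(\Omega)$. On a bounded open subset, such a function is the unique minimizer of $\int|\hor u|^p\dx$ with its own boundary values. Solutions are preserved by left translations, by the dilations $\delta_\lambda(y,z)=(\lambda y,\lambda^2z)$, and by adding or multiplying by constants.

We use the Riemannian regularization, as in \cite{CCLO,CCG}. For $0<\varepsilon\leq1$ put
\[
X_3=\varepsilon T,\qquad \grad=(X_1,X_2,X_3),\qquad s=\big(\varepsilon^2+|\grad u|^2\big)^{1/2}.
\]
The Euler-Lagrange equation of the functional $J_\varepsilon(u)=\int s^p\dx$ is
\begin{equation}\label{reg}
\sum_{i=1}^3X_i\big(s^{p-2}X_iu\big)=0 .
\end{equation}

\subsection{Previous Results}
Everything in this subsection is Euclidean. Morrey's inequality \cite[Chapter 7]{GT} states that a function $f\in W^{1,p}(\disc_r)$ is continuous on $\overline{\disc}_r$ and satisfies
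\begin{equation}\label{morrey}
\big(\osc_{\disc_r}f\big)^p\leq C\,r^{p-2}\int_{\disc_r}|Df|^p\dy .
\end{equation}
The next statement is classical \cite[Chapters 4 and 5]{LU}. We use it only qualitatively, to justify differentiation.

\begin{Lemma}\label{smooth}
Let $G$ be a smooth field of symmetric positive definite matrices on an open subset of $\R^n$, and let $\varepsilon>0$. Every bounded local minimizer $f\in W^{1,p}$ of $\int(\varepsilon^2+G\nabla f\cdot\nabla f)^{p/2}$ is of class $C^\infty$.
\end{Lemma}

It applies to $J_\varepsilon$, because $X_1,X_2,X_3$ are linearly independent at every point. We also need the planar estimate that goes back to Morrey \cite{Mor} and Nirenberg \cite{Nir}. Its short proof is recalled in the Appendix.

\begin{Lemma}\label{planar}
There is $\alpha=\alpha(p)\in(0,1)$ with the following property. Suppose that $v\in W^{1,p}(\disc_r)$ minimizes $\int_{\disc_r}|Dv|^p\dy$ with its own boundary values, and that $\int_{\disc_r}|Dv|^p\dy\leq|\disc_r|$. Then there is an affine function $\ell$ such that
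\[
|v(y)-\ell(y)|\leq C\,|y|^{1+\alpha}r^{-\alpha}\quad\text{for all }y\in\disc_r .
\]
\end{Lemma}

\section{The Linearized Operator}

In this section $u$ is a smooth solution of \eqref{reg}, and repeated indices are summed from $1$ to $3$. Set
\[
\nu=\frac{\grad u}{s},\qquad M_{ij}=X_iX_ju,\qquad a_{ij}=\delta_{ij}+(p-2)\nu_i\nu_j .
\]
The matrix $M$ need not be symmetric. We write $M^t$ for its transpose and $|M|$ for its Hilbert-Schmidt norm. Note that
\[
|\nu|\leq1,\qquad I\leq(a_{ij})\leq(p-1)I,\qquad \grad s=M\nu,\qquad |Tu|=|M_{12}-M_{21}|\leq2|M| .
\]
Dividing \eqref{reg} by $s^{p-2}$ gives
\begin{equation}\label{nondiv}
a_{ij}M_{ij}=\tr M+(p-2)\,\nu\cdot M\nu=0 .
\end{equation}
The linearization of this equation at $u$ is the operator
\[
L=a_{ij}X_iX_j+b_kX_k,\qquad b=\frac{p-2}{s}\,(I-\nu\otimes\nu)(M\nu+M^t\nu),\qquad |b|\leq C\frac{|M|}{s}.
\]

\begin{Lemma}\label{bochner}
With $\kappa=\frac13\min\{1,p-2\}$ we have
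\[
L(Tu)=0\qquad\text{and}\qquad Ls\geq\kappa\,\frac{|M|^2}{s}-2\,|\grad Tu| .
\]
\end{Lemma}

\begin{proof}
For any vector field $Z$ we have $Z\nu=s^{-1}(I-\nu\otimes\nu)Z(\grad u)$. Applying $Z$ to \eqref{nondiv} therefore gives
\begin{equation}\label{diff}
a_{ij}\,ZX_iX_ju+b_k\,ZX_ku=0 .
\end{equation}
Since $T$ commutes with each $X_i$, the choice $Z=T$ yields $L(Tu)=0$.

Write $[X_i,X_j]=c_{ij}T$, where $c_{12}=-c_{21}=1$ and the other $c_{ij}$ vanish. Then
\[
X_iX_jX_l=X_lX_iX_j+c_{jl}X_iT+c_{il}X_jT,
\]
and \eqref{diff} with $Z=X_l$ becomes
\[
L(X_lu)=b_k(M_{kl}-M_{lk})+2a_{ij}c_{jl}X_iTu .
\]
Multiply by $\nu_l$ and sum. Because $\nu\cdot(M\nu-M^t\nu)=0$ and $\nu_jc_{jl}\nu_l=0$, we obtain
\begin{equation}\label{first}
\nu_lL(X_lu)=\frac{p-2}{s}\big(|M\nu|^2-|M^t\nu|^2\big)+2(\nu_2X_1Tu-\nu_1X_2Tu).
\end{equation}
On the other hand $X_js=\nu_lM_{jl}$ and $sX_i\nu_l=M_{il}-\nu_l(M\nu)_i$, so
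\begin{equation}\label{second}
\begin{split}
Ls-\nu_lL(X_lu)&=\frac1s\,a_{ij}\big(M_{il}M_{jl}-(M\nu)_i(M\nu)_j\big)\\
&=\frac1s\Big(|M|^2+(p-2)|M^t\nu|^2-|M\nu|^2-(p-2)(\nu\cdot M\nu)^2\Big).
\end{split}
\end{equation}
When we add \eqref{first} and \eqref{second}, the terms in $M^t\nu$ cancel:
\begin{equation}\label{identity}
Ls=\frac{\big[|M|^2-|M\nu|^2\big]+(p-2)\big[|M\nu|^2-(\nu\cdot M\nu)^2\big]}{s}+2(\nu_2X_1Tu-\nu_1X_2Tu).
\end{equation}
Both brackets are nonnegative, so the numerator is at least $3\kappa\big(|M|^2-(\nu\cdot M\nu)^2\big)$.

It remains to check that $(\nu\cdot M\nu)^2\leq\frac23|M|^2$. Express $M$ in an orthonormal basis of $\R^3$ in which $\nu=(|\nu|,0,0)$. Then \eqref{nondiv} reads $(1+(p-2)|\nu|^2)M_{11}=-M_{22}-M_{33}$. Hence
\[
M_{11}^2\leq2(M_{22}^2+M_{33}^2)\leq2(|M|^2-M_{11}^2),
\]
and so $(\nu\cdot M\nu)^2\leq M_{11}^2\leq\frac23|M|^2$.
\end{proof}

\section{Main Estimate}

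The following Proposition is the core of the proof.

\begin{Prop}\label{bernstein}
Let $0<\varepsilon\leq1$ and let $u\in C^\infty(Q_3)$ solve \eqref{reg}, with $|u|\leq1$. Then
\[
|\hor u|+|Tu|\leq C\quad\text{in }Q_2 ,
\]
where $C$ does not depend on $\varepsilon$.
\end{Prop}

\begin{proof}
Fix $\eta\in C_0^\infty(Q_3)$ with $0\leq\eta\leq1$ and $\eta=1$ on $Q_2$. For a constant $\sigma$ with $0<|\sigma|\leq1$, consider
\[
F=\eta\,s+\sigma\,\eta^2\,Tu+u^2 .
\]
We will show that $F\leq C$ for $\sigma=\pm\sigma_0$, where $\sigma_0>0$ depends only on $p$. This gives $s+\sigma_0|Tu|\leq C$ in $Q_2$, as required.

The bound on $b$ implies
\[
|L\eta|\leq C\Big(1+\frac{|M|}{s}\Big),\qquad |L(\eta^2)|\leq C\Big(1+\eta\frac{|M|}{s}\Big),\qquad |Lu|=|b\cdot\grad u|\leq C|M| .
\]
We now apply the product rule $L(fg)=fLg+gLf+2a_{ij}X_ifX_jg$ to each term of $F$. Using Lemma \ref{bochner} and the inequalities $|\grad s|\leq|M|$, $|Tu|\leq2|M|$ and $\varepsilon^2\leq s$, we find
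\begin{align*}
L(\eta s)&\geq\kappa\,\eta\frac{|M|^2}{s}-2\eta|\grad Tu|-C(|M|+s),\\
|L(\eta^2Tu)|&\leq C_0\Big(\eta\frac{|M|^2}{s}+\eta|\grad Tu|+|M|\Big),\\
L(u^2)&\geq2|\grad u|^2-C|M|\geq2s^2-C(|M|+s),
\end{align*}
with $C_0=C_0(p)\geq1$. Let $\sigma_0=\kappa/(2C_0)$. For $\sigma=\pm\sigma_0$ it follows that
\begin{equation}\label{LF}
LF\geq\frac\kappa2\,\eta\frac{|M|^2}{s}+2s^2-C\big(\eta|\grad Tu|+|M|+s\big).
\end{equation}

Where $\eta=0$ we have $F\leq1$. So either $F\leq1$ everywhere, or $F$ attains its maximum at a point where $\eta>0$. At that point $LF\leq0$ and $\grad F=0$. The second condition reads
\[
\sigma\eta^2\grad Tu=-s\grad\eta-\eta\grad s-2\sigma\eta\,Tu\,\grad\eta-2u\grad u ,
\]
and therefore $\eta^2|\grad Tu|\leq C(s+\eta|M|)$. Multiply \eqref{LF} by $\eta/s$ and put $P=\eta|M|/s$. At the maximum point we get
\[
\frac\kappa2P^2+2\eta s\leq C(1+P).
\]
Thus $P\leq C$ and $\eta s\leq C$ there, and also $\eta^2|Tu|\leq2\eta^2|M|=2P\,\eta s\leq C$. Hence $\max F\leq C$.
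\end{proof}

\begin{rem}
The dangerous term in this proof is $Tu\;b\cdot\grad(\eta^2)$. It is of size $\eta|M|^2/s$, which is large where the equation degenerates. The function $s^2$, customary in Bernstein's method, produces only the positive term $|M|^2$, which cannot absorb it. The function $s$ produces $|M|^2/s$. For this to involve the whole matrix $M$, including the antisymmetric part that contains $Tu$, we need the second bracket in \eqref{identity}, and hence $p>2$.
\end{rem}

\begin{Cor}\label{euclid}
Let $u\in HW^{1,p}(Q_4)$ be a weak solution of \eqref{plap} with $|u|\leq1$. Then $u$ is Lipschitz in $Q_2$ for the Euclidean distance, with constant at most $C$.
\end{Cor}

\begin{proof}
Group convolution gives functions $g_k\in C^\infty(\overline{Q}_3)$ with $|g_k|\leq1$ and $g_k\to u$ in $HW^{1,p}(Q_3)$. Choose $\varepsilon_k\in(0,1]$ tending to $0$ so fast that $\varepsilon_k\norm{Tg_k}_{L^p(Q_3)}\to0$. Let $u_k$ be the minimizer of $J_{\varepsilon_k}$ on $Q_3$ in the class $g_k+W^{1,p}_0(Q_3)$. By truncation $|u_k|\leq1$, and by Lemma \ref{smooth} $u_k$ is a smooth solution of \eqref{reg}. Proposition \ref{bernstein} and \eqref{split} show that the $u_k$ are $C$-Lipschitz in $Q_2$. Moreover
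\[
\int_{Q_3}|\hor u_k|^p\dx\leq J_{\varepsilon_k}(u_k)\leq J_{\varepsilon_k}(g_k)\longrightarrow\int_{Q_3}|\hor u|^p\dx .
\]
So a subsequence converges weakly in $HW^{1,p}(Q_3)$ to an element of $u+HW^{1,p}_0(Q_3)$ whose energy does not exceed that of $u$. By uniqueness of the minimizer this limit is $u$, and it inherits the Lipschitz bound.
\end{proof}

\section{Oscillation Estimate}

We first compare $u$ with a solution that does not depend on $z$, and then deduce Theorem \ref{main}.

\begin{Prop}\label{comparison}
Let $u$ be a weak solution of \eqref{plap} in $Q_2$ that is $1$-Lipschitz for the Euclidean distance. Let $U(y)=u(y,0)$ and $0<r\leq1$, and let $v$ minimize $\int_{\disc_r}|Dv|^p\dy$ in $U+W^{1,p}_0(\disc_r)$. Then
\[
\int_{\disc_r}|Dv|^p\dy\leq|\disc_r|\qquad\text{and}\qquad\max_{\overline{\disc}_r}|U-v|\leq C\,r^{1+\frac1p}.
\]
\end{Prop}

\begin{proof}
The first inequality holds because $U$ is a competitor. For the second, since $u$ may be replaced by $-u$, it is enough to bound $m=\max(U-v)$, and we may assume $m>0$. The maximum principle gives $v\geq\min_{\partial\disc_r}U$, so $m\leq2r\leq2$. On $\disc_r\times(-2,2)$ define
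\[
\varphi(y,z)=\big(u(y,z)-v(y)-2|z|\big)^+ .
\]
From $|u(y,z)-U(y)|\leq|z|$ we get
\begin{equation}\label{sandwich}
(U-v-3|z|)^+\leq\varphi\leq(U-v-|z|)^+ .
\end{equation}
In particular $\varphi$ vanishes for $|y|=r$ and for $|z|\geq m$. So $\varphi\in W^{1,p}_0(\disc_r\times(-2,2))$ is an admissible test function for \eqref{plap}. We also have $\int A(Dv)\cdot\hor\varphi\dx=0$. Indeed, split $\hor\varphi$ as in \eqref{split}: the term with $D\varphi$ vanishes on almost every slice $z=\mathrm{const}$ by the equation for $v$, and the term with $T\varphi$ vanishes on integrating in $z$. Hence
\[
\int\big(A(\hor u)-A(Dv)\big)\cdot\hor\varphi\dx=0 .
\]
Almost everywhere on $E=\{\varphi>0\}\subset\disc_r\times(-m,m)$,
\[
\hor\varphi=\hor u-Dv-\operatorname{sign}(z)\,y^\perp,\qquad D\varphi=\hor u-Dv-\frac12\,Tu\;y^\perp ,
\]
while both gradients vanish almost everywhere outside $E$. Since $|y^\perp|\leq r$ and $|\hor u|\leq2$, the first formula, \eqref{monotone} and H\"older's inequality give
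\[
c\int_E|\hor u-Dv|^p\dx\leq r\int_E\big(|\hor u|^{p-1}+|Dv|^{p-1}\big)\dx\leq C\,r^3m .
\]
The second formula then yields
\begin{equation}\label{energy}
\int|D\varphi|^p\dx\leq C\,r^3m+C\,r^p|E|\leq C\,r^3m .
\end{equation}
For $|z|<m/4$ the function $\varphi(\cdot,z)$ vanishes on $\partial\disc_r$ and, by \eqref{sandwich}, has maximum at least $m/4$. So by \eqref{morrey}, for almost every such $z$,
\[
m^p\leq C\,r^{p-2}\int_{\disc_r}|D\varphi(y,z)|^p\dy .
\]
Integrating over $|z|<m/4$ and using \eqref{energy}, we conclude that $m^{p+1}\leq C\,r^{p+1}m$.
\end{proof}

\begin{Cor}\label{affine}
Let $u$ be as in Proposition \ref{comparison}, let $\alpha$ be as in Lemma \ref{planar}, and set
\[
\beta=\frac{\alpha}{1+p(1+\alpha)} .
\]
For every $0<\rho\leq1$ there is an affine function $\ell$ of $y$ such that $|u-\ell|\leq C\rho^{1+\beta}$ in $B_\rho(0)$.
\end{Cor}

\begin{proof}
Let $r\in[\rho,1]$, take $v$ from Proposition \ref{comparison}, and take $\ell$ from Lemma \ref{planar}. In $B_\rho(0)$ we have $|y|<\rho$ and $|z|<\rho^2$, so
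\[
|u-\ell|\leq|u-U|+|U-v|+|v-\ell|\leq\rho^2+C\,r^{1+\frac1p}+C\rho^{1+\alpha}r^{-\alpha}.
\]
Choose $r=\rho^{1-\beta/\alpha}$. Then $r^{1+1/p}=\rho^{1+\alpha}r^{-\alpha}=\rho^{1+\beta}$.
\end{proof}

What remains is Campanato's standard passage from affine approximation to H\"older continuity of the gradient \cite{Cam}.

\begin{proof}[Proof of Theorem \ref{main}]
By the invariances of the equation we may assume that $B_{R_0}=B_1(0)$ and that $|u|\leq1$ there. We must bound $\hor u$, $Tu$ and the $\beta$-H\"older seminorm of $\hor u$ in $B_{1/2}$ by $C$.

Fix a numerical constant $\lambda>0$ with $\delta_\lambda(Q_4)\subset B_{1/2}$. For each $x\in B_{1/2}$, Corollary \ref{euclid} applies to the function $u(x*\delta_\lambda(\cdot))$. Since $X_1,X_2,T$ are left-invariant, this shows that $u$ is Lipschitz near $x$ with $|\hor u|+|Tu|\leq C$, which proves \eqref{lipschitz}.

Next apply Corollary \ref{affine} to the same function, divided by the constant of Corollary \ref{euclid}. Left translations and dilations preserve affine functions of $y$. So for all $x\in B_{1/2}$ and $0<\rho\leq\lambda$ there is an affine function $\ell_{x,\rho}$ of $y$ with
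\begin{equation}\label{approx}
|u-\ell_{x,\rho}|\leq C\rho^{1+\beta}\quad\text{in }B_\rho(x).
\end{equation}
Let $\xi(x,\rho)=D\ell_{x,\rho}$. Suppose that $x,x'\in B_{1/2}$, $\rho/2\leq\rho'\leq\rho\leq\lambda$ and $B_{\rho'}(x')\subset B_\rho(x)$. Then $|\ell_{x,\rho}-\ell_{x',\rho'}|\leq C\rho^{1+\beta}$ on the projection of $B_{\rho'}(x')$ to the $y$-plane, which is a disc of radius $\rho'$. Therefore
\begin{equation}\label{slopes}
|\xi(x,\rho)-\xi(x',\rho')|\leq C\rho^\beta .
\end{equation}
Taking $x'=x$ and summing a geometric series, we see that $\xi(x)=\lim_{\rho\to0}\xi(x,\rho)$ exists and that $|\xi(x)-\xi(x,\rho)|\leq C\rho^\beta$. For small $h\in\R^2$, \eqref{approx} with $\rho=2|h|$ now gives
\[
|u(x*(h,0))-u(x)-\xi(x)\cdot h|\leq C|h|^{1+\beta}.
\]
Thus $\xi(x)=\hor u(x)$ at every $x\in B_{1/2}$.

Finally let $x,x'\in B_{1/2}$ and $\tau=d(x,x')>0$. If $\tau\leq\lambda/2$, then $B_\tau(x')\subset B_{2\tau}(x)$, and \eqref{slopes} gives
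\[
|\xi(x)-\xi(x')|\leq|\xi(x)-\xi(x,2\tau)|+|\xi(x,2\tau)-\xi(x',\tau)|+|\xi(x',\tau)-\xi(x')|\leq C\tau^\beta .
\]
If $\tau>\lambda/2$, the same bound follows from $|\hor u|\leq C$. Hence $\osc_{B_R}(X_lu)\leq CR^\beta$ for all $R\leq1/2$, which is \eqref{holder}.
\end{proof}

\begin{rem}
We have not tried to optimize $\beta$. The identity \eqref{identity} uses the exact form of the $p$-Laplacian, so the argument does not replace \cite{Zho,MZ} for general integrands or for $p<2$.
\end{rem}

\section{Appendix: a proof of Lemma \ref{planar}}

The argument is the classical one of \cite{Mor,Nir}, written with Widman's hole filling \cite{Wid}.

\begin{proof}[Proof of Lemma \ref{planar}]
Replacing $v$ by $v(r\,\cdot)/r$, we may assume $r=1$. For $0<\varepsilon\leq1$ let $f=f_\varepsilon$ minimize $\int_{\disc_1}(\varepsilon^2+|Df|^2)^{p/2}\dy$ in $v+W^{1,p}_0(\disc_1)$. Then $\int_{\disc_1}|Df|^p\dy\leq C$, and $f$ is smooth by \eqref{morrey} and Lemma \ref{smooth}. As in Corollary \ref{euclid}, $f_\varepsilon\to v$ weakly in $W^{1,p}(\disc_1)$, hence uniformly. It therefore suffices to prove the estimate for $f$, with an affine function whose slope is at most $C$.

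Let subscripts on $f$ denote partial derivatives. As in \eqref{nondiv}, $f$ solves an equation $a_{ij}f_{ij}=0$ whose coefficient matrix has, at each point, eigenvalues $1$ and $\mu\in[1,p-1]$. In a basis of eigenvectors $f_{22}=-\mu f_{11}$. Since $1+\mu^2\leq p\mu$,
\[
|D^2f|^2=(1+\mu^2)f_{11}^2+2f_{12}^2\leq p\,(\mu f_{11}^2+f_{12}^2)=-p\det D^2f .
\]
The two ends of this inequality do not depend on the basis. For any constant $k$ we have $\det D^2f=\partial_1((f_1-k)f_{22})-\partial_2((f_1-k)f_{12})$. Multiply by $\eta^2$, where $\eta\in C_0^\infty(\disc_1)$, integrate by parts and use the Cauchy-Schwarz inequality to get
\begin{equation}\label{cacc}
\int\eta^2|D^2f|^2\dy\leq4p^2\int|D\eta|^2(f_1-k)^2\dy .
\end{equation}
With $k=0$ this gives $\int_{\disc_{1/2}}|D^2f|^2\dy\leq C$.

Now fix $y_0\in\disc_{1/4}$ and let $\Phi(\rho)=\int_{|y-y_0|<\rho}|D^2f|^2\dy$. For $\rho\leq1/8$, take in \eqref{cacc} a cut-off function between the discs of radii $\rho$ and $2\rho$ about $y_0$, and let $k$ be the mean of $f_1$ on the annulus between them. Poincar\'e's inequality on this annulus gives $\Phi(\rho)\leq C\big(\Phi(2\rho)-\Phi(\rho)\big)$. Hence $\Phi(\rho)\leq4^{-\alpha}\Phi(2\rho)$ for some $\alpha=\alpha(p)\in(0,1)$, and so $\Phi(\rho)\leq C\rho^{2\alpha}$ for $\rho\leq1/4$.

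By Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT}, the $\alpha$-H\"older seminorm of $Df$ in $\disc_{1/8}$ is at most $C$. Together with the $L^p$ bound on $Df$, this gives $|Df(0)|\leq C$ and
\[
|f(y)-f(0)-Df(0)\cdot y|\leq C|y|^{1+\alpha}
\]
for $|y|<1/8$. For $1/8\leq|y|<1$ the same inequality follows from \eqref{morrey}.
\end{proof}

\begin{Note}
Proposition \ref{bernstein} is an instance of Bernstein's method. For $p=2$, the identity \eqref{identity} is a form of Greenleaf's CR Bochner formula \cite{Gre}. In the linear theory, estimating the horizontal and vertical derivatives together is an established device; see Baudoin and Garofalo \cite{BG} and, for a maximum principle argument with cut-off functions, Chang, Kuo, Lin and Tie \cite{CKLT}. Bochner formulas for the linearized $p$-Laplacian on Riemannian manifolds were used by Kotschwar and Ni \cite{KN}, and the last step of Lemma \ref{bochner} is a refined Kato inequality. The equation $L(Tu)=0$ is, in divergence form, a basic tool of \cite{MM,Zho,Ric}. What we have not found in the literature is the use of the first power $s$ to obtain the unweighted bound \eqref{lipschitz} on $Tu$ for all $p>2$, and the reduction to the plane in Proposition \ref{comparison}.
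\end{Note}

\begin{thebibliography}{99}

\bibitem{BG} F. Baudoin and N. Garofalo. Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries. \emph{J. Eur. Math. Soc.}, 19:151--219, 2017.

\bibitem{Cam} S. Campanato. Propriet\`a di una famiglia di spazi funzionali. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 18:137--160, 1964.

\bibitem{Cap} L. Capogna. Regularity of quasi-linear equations in the Heisenberg group. \emph{Comm. Pure Appl. Math.}, 50:867--889, 1997.

\bibitem{CCG} L. Capogna, G. Citti, and N. Garofalo. Regularity for a class of quasilinear degenerate parabolic equations in the Heisenberg group. arXiv:2001.08303.

\bibitem{CCLO} L. Capogna, G. Citti, E. Le Donne, and A. Ottazzi. Conformality and $Q$-harmonicity in sub-Riemannian manifolds. \emph{J. Math. Pures Appl.}, 122:67--124, 2019.

\bibitem{CDG} L. Capogna, D. Danielli, and N. Garofalo. An embedding theorem and the Harnack inequality for nonlinear subelliptic equations. \emph{Comm. Partial Differential Equations}, 18:1765--1794, 1993.

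\bibitem{CKLT} S.-C. Chang, T.-J. Kuo, C. Lin, and J. Tie. CR sub-Laplacian comparison and Liouville-type theorem in a complete noncompact Sasakian manifold. arXiv:1506.03270.

\bibitem{CM} G. Citti and S. Mukherjee. Regularity of quasi-linear equations with H\"ormander vector fields of step two. \emph{Adv. Math.}, 408:108593, 2022.

\bibitem{Dom} A. Domokos. Differentiability of solutions for the non-degenerate $p$-Laplacian in the Heisenberg group. \emph{J. Differential Equations}, 204:439--470, 2004.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{Gre} A. Greenleaf. The first eigenvalue of a sub-Laplacian on a pseudo-Hermitian manifold. \emph{Comm. Partial Differential Equations}, 10:191--217, 1985.

\bibitem{Hor} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

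\bibitem{KN} B. Kotschwar and L. Ni. Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42:1--36, 2009.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva. \emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.

\bibitem{MM} J. J. Manfredi and G. Mingione. Regularity results for quasilinear elliptic equations in the Heisenberg group. \emph{Math. Ann.}, 339:485--544, 2007.

\bibitem{MZZ} G. Mingione, A. Zatorska-Goldstein, and X. Zhong. Gradient regularity for elliptic equations in the Heisenberg group. \emph{Adv. Math.}, 222:62--129, 2009.

\bibitem{Mor} C. B. Morrey. On the solutions of quasi-linear elliptic partial differential equations. \emph{Trans. Amer. Math. Soc.}, 43:126--166, 1938.

\bibitem{MZ} S. Mukherjee and X. Zhong. $C^{1,\alpha}$-regularity for variational problems in the Heisenberg group. \emph{Anal. PDE}, 14:567--594, 2021.

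\bibitem{Nir} L. Nirenberg. On nonlinear elliptic partial differential equations and H\"older continuity. \emph{Comm. Pure Appl. Math.}, 6:103--156, 1953.

\bibitem{Ric} D. Ricciotti. On the $C^{1,\alpha}$ regularity of $p$-harmonic functions in the Heisenberg group. \emph{Proc. Amer. Math. Soc.}, 146:2937--2952, 2018. arXiv:1606.07951.

\bibitem{Wid} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.

\bibitem{Zho} X. Zhong. Regularity for variational problems in the Heisenberg group. Preprint, 2009. arXiv:1711.03284.

\end{thebibliography}

\end{document}
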